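\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}

\begin{document}
\title{\Large\bf On the non-existence of compact models for Borel dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Every Borel action of a second countable locally compact group is a Borel subsystem of a compact topological dynamical system. We show that in general it cannot be replaced by the whole of such a system, even if only its orbit space is to be retained.
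\begin{enumerate}
\item Every second countable locally compact group with a discrete non-abelian free subgroup has a free Borel action whose orbit equivalence relation is not Borel bireducible with that of any continuous action of a second countable locally compact group on a $\sigma$-compact metrizable space.
\item For a family of treeable equivalence relations $E_A$, indexed by the Borel subsets $A$ of a Cantor set, such an orbit equivalence relation lies between $E_A$ and $E_B$ in the reducibility order if and only if a $\sigma$-compact set lies between $A$ and $B$.
\end{enumerate}
In particular there is a non-smooth aperiodic countable Borel equivalence relation with no compact action realization. This answers a question of Frisch, Kechris, Shinko and Vidny\'anszky.

\medskip
\noindent{\it Keywords:} Topological models; Borel systems; Compact action realizations; Borel reducibility; Cross-sections; Spectral gap.

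\noindent{\it 2020 AMS Subject Classification: 37B05; 03E15; 37A20; 54H05.}

\tableofcontents

\section{Introduction}

Let $G$ be a second countable locally compact group with a right-invariant compatible metric. The $1$-Lipschitz functions from $G$ to $[0,1]$ form a compact space $\Lip_1(G)$, on which $G$ acts by shifts. Extending a theorem of Eberlein on measure-preserving flows \cite{Ebe73}, Gutman and Huo showed that this one compact system contains every Borel action of $G$:

\begin{thm}[{\cite[Theorem 1.2]{GH25}}]\label{thm:GH}
Every Borel system\footnote{See Section \ref{sec:prelim} for the terminology.} $(X,G)$ admits an injective equivariant Borel map into $\Lip_1(G)$.
\end{thm}

When $X$ is already a compact system and $G$ is a connected Lie group, the map can be chosen continuous, and so with closed image, provided the fixed point set embeds into $[0,1]$ \cite{GJT19,GHT25,GHO26}. In general the image is only a Borel set, and its closure contains new orbits. Much of the theory of topological models is concerned with controlling such orbits. In the Jewett--Krieger theorem \cite{Jew70,Kri72}, and in its versions for flows \cite{DE74} and for countable amenable groups \cite{Wei24}, they carry no new invariant measure. In the minimal models of \cite{JZ21,HZ26} they are all dense.

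It is natural to ask whether new orbits can be avoided altogether. If the action must be preserved, there are simple obstructions: for example, a compact system of an amenable group always has an invariant measure. Frisch, Kechris, Shinko and Vidny\'anszky therefore keep the orbits and allow the group to change. A \emph{compact action realization} of a countable Borel equivalence relation is a Borel isomorphism with the orbit relation of a continuous action of a countable group on a compact metrizable space. Smooth aperiodic relations have no such realization, and the following was left open.

\begin{question}[\cite{FKSV}]\label{q}
Does every non-smooth aperiodic countable Borel equivalence relation have a compact action realization?
\end{question}

In \cite{FKSV} the answer is shown to be positive for hyperfinite relations, for compressible universal relations, and for the free part of the shift on $(2^{\N})^\Gamma$, where $\Gamma$ is a countably infinite group. To our knowledge, no obstruction other than smoothness was known.

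We show that the answer is negative, and that it stays negative if isomorphism is weakened to bireducibility, the group is allowed to be locally compact, and the space is allowed to be $\sigma$-compact. By a \emph{$\sigma$-compact system} we mean a continuous action of a second countable locally compact group on a $\sigma$-compact metrizable space.

\begin{thm}\label{thm:main}
Let $G$ be a second countable locally compact group with a discrete subgroup isomorphic to the free group $\F_2$. Then there is a free Borel system $(X,G)$ whose orbit relation is not Borel bireducible with the orbit relation of any $\sigma$-compact system.
\end{thm}

The theorem applies to $\F_2$, $\mathrm{SL}_n(\Z)$ and $\mathrm{SL}_n(\R)$, $n\geq2$. For these groups the image in Theorem \ref{thm:GH} cannot always be made $\sigma$-compact, even after replacing the system by another with the same orbit space. Some hypothesis on $G$ is needed. For instance, the orbit relation of a Borel $\R^k$-system is essentially hyperfinite \cite{JKL02}, so by \cite{DJK94} it is bireducible with that of an irrational rotation or of a trivial action on a compact space.

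\begin{cor}\label{cor:FKSV}
There is a non-smooth aperiodic countable Borel equivalence relation, generated by a free Borel action of $\F_2$, which has no compact action realization. There is also a compressible non-smooth one with no such realization.
\end{cor}

The examples are families of rotation actions. Let $K=\mathrm{SO}(3)$, and let $a_1,a_2,a_3\in K$ be the rotations by $\arccos(-3/5)$ about the three coordinate axes. For $s\in K$ put $\Gamma_s=\langle a_1,a_2,a_3,s\rangle$. By Lemma \ref{lem:cantor} we may fix a Cantor set $C\subset K$ such that:
\begin{itemize}
\item[(C1)] for every $s\in C$, the elements $a_1,a_2,a_3,s$ freely generate $\Gamma_s$;
\item[(C2)] if $s,t\in C$ and $t$ is conjugate in $K$ to an element of $\Gamma_s$, then $t=s$.
\end{itemize}
For $w\in\F_4$ write $w(s)$ for the value of $w$ at $(a_1,a_2,a_3,s)$. For a Borel set $A\subset C$, the group $\F_4$ acts freely on
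\[
X_A=A\times K,\qquad w\cdot(s,x)=(s,w(s)x).
\]
Denote the orbit relation by $E_A$, and write $\leq$ for Borel reducibility. Theorem \ref{thm:main} follows from an exact criterion.

\begin{thm}[Separation theorem]\label{thm:sep}
Let $A,B\subset C$ be non-empty Borel sets. The following are equivalent.
\begin{enumerate}
\item[(1)] Some continuous action of $\F_4$ on a compact metrizable space has orbit relation $E$ with $E_A\leq E\leq E_B$.
\item[(2)] Some $\sigma$-compact system has orbit relation $E$ with $E_A\leq E\leq E_B$.
\item[(3)] There is a $\sigma$-compact set $D$ with $A\subset D\subset B$.
\end{enumerate}
\end{thm}

Thus, if $B$ is the complement of a countable dense subset of $C$ and $A\subset B$ is comeager, the entire interval from $E_A$ to $E_B$ in the reducibility order contains no orbit relation of a $\sigma$-compact system. Taking singletons for $A$ shows that $E_B$ determines $B$ up to bireducibility, so there are continuum many pairwise non-bireducible examples.

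The proof has three parts. First, a topological version of Kechris's cross-section theorem \cite{Kec92} replaces a $\sigma$-compact system by an equivalence relation made of countably many homeomorphisms between compact sets. Second, this countability splits $A$ into countably many pieces, on each of which the four generators are implemented, with probability $1-\eps$, by the same four homeomorphisms. Along a sequence $s_j\to t$ in one piece we take a weak limit of the reductions. The main difficulty is that this limit is a priori multivalued. We show that it is mostly the graph of a map into a single fibre $\{s\}\times K$ of $X_B$. Third, a rigidity theorem for such maps forces $t=s$. Hence the closure of each piece lies in $B$.

Several ingredients have earlier sources. Sums of mutually incomparable relations over Borel sets of parameters were used by Adams and Kechris \cite{AK00}. The rigidity theorem adapts an argument of Ioana on translation actions with spectral gap \cite{Ioa16}, see also Furman \cite{Fur11}, to maps which are homomorphisms only on a large set. The kernels in the main lemma are modelled on the weak compactness of Ozawa and Popa \cite{OP10}, and almost invariant kernels were played against spectral gap by Epstein and Tsankov \cite{ET10}. The local sections of Appendix \ref{app:sections} follow the pattern of \cite[Appendix II]{HM66} and \cite[Appendix A]{GH25}, with the stratification by stabilizer dimension used in \cite{GHT25}.

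\begin{rem}
No single measure detects the obstruction, since every Borel probability measure on $X_B$ is carried by $X_D$ for some $\sigma$-compact $D\subset B$. Also, ``$\sigma$-compact'' cannot be replaced by ``Polish'' in Theorem \ref{thm:main}, by \cite[Theorem 5.2.1]{BK96}. Finally, every aperiodic countable Borel equivalence relation is isomorphic to one which is $\sigma$-compact as a set of pairs \cite{FKSV}, so the continuity of the action is essential.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
All acting groups are second countable and locally compact. On $K=\mathrm{SO}(3)$ we fix a bi-invariant compatible metric $d$ and the Haar probability measure $m$, and we write $dx$ for $dm(x)$. Functions in $L^2$ are real-valued. The symbol $O(\eps)$ denotes a quantity bounded by an \emph{absolute} constant times $\eps$. For $s\in K$ we set
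\[
a_i(s)=a_i\quad(i=1,2,3),\qquad a_4(s)=s.
\]

\subsection{Borel systems and reducibility}
A \textbf{Borel system} $(X,G)$ is a Borel action of $G$ on a standard Borel space $X$. It is \textbf{free} if all stabilizers are trivial. Its \textbf{orbit relation} is the equivalence relation whose classes are the orbits.

Let $E,F$ be equivalence relations on standard Borel spaces $X,Y$. A \textbf{reduction} of $E$ to $F$ is a Borel map $f:X\to Y$ with $xEx'\Leftrightarrow f(x)Ff(x')$. If one exists we write $E\leq F$, and if $E\leq F\leq E$ the relations are \textbf{(Borel) bireducible}. A Borel equivalence relation is \textbf{countable} if its classes are countable, \textbf{aperiodic} if they are infinite, and \textbf{smooth} if it reduces to equality on $\R$. A countable one is \textbf{compressible} if some Borel injection maps each class onto a proper subset of itself.

We use three facts from \cite[Theorems 15.1, 18.10, 18.18]{Kec95}. Injective Borel images of Borel sets are Borel (Lusin--Souslin). If $f$ is Borel and countable-to-one, there is a Borel $\N$-valued map $n$ such that $(f,n)$ is injective (Lusin--Novikov). A Borel set with $\sigma$-compact sections has a Borel uniformization (Arsenin--Kunugui).

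\subsection{$\sigma$-continuous relations}
\begin{defn}
Let $Z$ be a metrizable space. A \textbf{link} is a compact subset of $Z\times Z$ on which both coordinate projections are injective. Equivalently, it is the graph of a homeomorphism between two compact subsets of $Z$. An equivalence relation on $Z$ is \textbf{$\sigma$-continuous} if it is a countable union of links.
\end{defn}

In that case $Z$ is $\sigma$-compact and the relation is a countable Borel equivalence relation. If an equivalence relation is a countable union of compact graphs of functions $R_k$, then it is $\sigma$-continuous, because it is also the union of the links $R_k\cap R_l^{-1}$.

\subsection{Spectral gap}
\begin{thm}[Lubotzky--Phillips--Sarnak \cite{LPS}]
The rotations $a_1,a_2,a_3$ freely generate a free group. The operator $u\mapsto\sum_{i=1}^3(u\circ a_i+u\circ a_i^{-1})$ has norm at most $2\sqrt5$ on the functions of mean zero in $L^2(S^2)$.
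\end{thm}

Every non-trivial irreducible representation of $K$ occurs among these functions, so the same bound holds for left translations on $L^2(K)$. Since $6-2\sqrt5>1$, we obtain
\begin{equation}\label{eq:SG}
\Var_m(u)\leq\sum_{i=1}^3\int_K|u(a_ix)-u(x)|^2\,dx\qquad(u\in L^2(K)).
\end{equation}

\begin{lem}\label{lem:atom}
Let $\lambda$ be a probability measure on a standard Borel space $\Omega$ such that $\lambda(D)(1-\lambda(D))\leq\delta$ for every Borel set $D$. Then some point has mass at least $1-5\delta$. In particular, if $\xi:K\to\Omega$ is Borel and $m\{x:\xi(a_ix)\neq\xi(x)\}\leq\delta$ for $i=1,2,3$, then $\xi$ is constant outside a set of measure $O(\delta)$.
\end{lem}
\begin{proof}
We may assume $\delta<2/9$ and $\Omega\subset\R$. No Borel set has measure in $[1/3,2/3]$, so the distribution function of $\lambda$ jumps over this interval. The resulting atom has mass $p>1/3$, hence $p>2/3$, and $1-p\leq\delta/p\leq5\delta$. For the last assertion apply \eqref{eq:SG} to the functions $1_D\circ\xi$.
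\end{proof}

\section{A cross-section theorem for $\sigma$-compact systems}

\begin{thm}\label{thm:section}
The orbit relation of every $\sigma$-compact system $(Z,H)$ is Borel bireducible with a $\sigma$-continuous equivalence relation.
\end{thm}

For countable $H$ the orbit relation is itself $\sigma$-continuous. A reader interested only in Question \ref{q} may therefore skip this section and Appendix \ref{app:sections}.

\subsection{Auxiliary lemma}
By the Gleason--Yamabe theorem \cite{MZ55}, $H$ has an open subgroup $H_1$ with a compact normal subgroup $N$ such that $L=H_1/N$ is a Lie group. The space $Y=Z/N$ is $\sigma$-compact and metrizable, and $L$ acts continuously on it. Let $q:Z\to Y$ be the quotient map. Write $q(z)\sim q(z')$ if $z'\in Hz$. This is a well-defined equivalence relation on $Y$.

\begin{lem}\label{lem:tau}
There is a countable family of continuous maps $\tau:D_\tau\to Y$, with $D_\tau\subset Y$ compact, such that $y\sim y'$ if and only if $y\in D_\tau$ and $y'\in L\tau(y)$ for some $\tau$.
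\end{lem}
\begin{proof}
The group $H$ is a countable union of cosets $H_1h$. Fix one representative $h$. Since $L$ has no small subgroups, there is a neighborhood $O\subset H_1$ of $e$ such that every subgroup contained in $O$ lies in $N$. By the Peter--Weyl theorem, $N$ has a closed normal subgroup $N'\subset h^{-1}Oh$ such that $N/N'$ is a Lie group. Then $hN'h^{-1}\subset N$, so
\[
\bar h:Z/N'\to Y,\qquad \bar h(N'z)=q(hz)
\]
is well defined and continuous.

The natural map $p:Z/N'\to Y$ is the orbit map of an action of the compact Lie group $N/N'$. By Lemma \ref{lem:transversal} there are countably many compact sets $S\subset Z/N'$ on which $p$ is injective and whose images cover $Y$. For each such $S$ and each $n$ in a countable dense subset of $N$, put
\[
\tau=\bar h\circ(p|_{nS})^{-1}:p(S)\to Y.
\]
This map is continuous and satisfies $\tau(y)\sim y$.

Now let $z\in Z$. Choose $S$ and $n_1\in N$ with $N'n_1^{-1}z\in S$. Choose $n$ in the dense set so close to $n_1$ that $h_1=hnn_1^{-1}h^{-1}\in H_1$. Then $\tau(q(z))=q(hnn_1^{-1}z)=q(h_1hz)$, and therefore $L\tau(q(z))=q(H_1hz)$. Letting $h$ vary gives the required family.
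\end{proof}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem \ref{thm:section}]
By Lemma \ref{lem:local} there are compact sets $S_j\subset Y$ $(j\in\N)$, whose union meets every $L$-orbit, and neighborhoods $V_j$ of the identity of $L$ with $V_jy\cap S_j=\{y\}$ for $y\in S_j$. Let $S$ be the topological sum of the $S_j$, and let $F$ be the relation induced on $S$ by $\sim$.

For each $j$, cover $L$ by countably many compact sets $W$ with $WW^{-1}\subset V_j$. By Lemma \ref{lem:tau}, $F$ is the union of the countably many compact sets
\[
\{(y,y')\in(S_i\cap D_\tau)\times S_j:\ y'\in W\tau(y)\}.
\]
Each of them is the graph of a function, since $y',y''\in W\tau(y)\cap S_j$ implies $y''\in V_jy'\cap S_j=\{y'\}$. Thus $F$ is $\sigma$-continuous.

The set $\{(z,y)\in Z\times S:q(z)\sim y\}$ is $\sigma$-compact, being a projection of a closed subset of $H\times Z\times S$. It projects onto both $Z$ and $S$. Its Borel uniformizations in the two directions are the required reductions.
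\end{proof}

\section{The separation theorem}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem \ref{thm:sep} assuming Theorem \ref{thm:rigid} and Lemma \ref{lem:main} below]
Clearly (1) implies (2). Assume (3). As $C$ is zero-dimensional, $D$ is a countable disjoint union of compact sets $D_n$. The group $\F_4$ acts continuously on the one-point compactification of the topological sum of the spaces $X_{D_n}$. The orbit relation is $E_D$ with one class added. This is bireducible with $E_D$, as one sees by shifting an infinite sequence of classes. Since $E_A\leq E_D\leq E_B$, we obtain (1).

Now assume (2). By Theorem \ref{thm:section} there are a $\sigma$-continuous relation $F$ on a space $Z$ and reductions
\[
f:X_A\to Z,\qquad(\sigma,y):Z\to X_B=B\times K.
\]
Both are countable-to-one. We may replace $Z$ by $Z\times\N$, where two points are equivalent if their first coordinates are. The new relation is again $\sigma$-continuous, and by Lusin--Novikov we may now assume that $f$ is injective. Again by Lusin--Novikov, choose a Borel map $n:Z\to\N$ such that $(\sigma,y,n)$ is injective. Embed $Z$ in a compact metric space $(\bar Z,\dist)$, and write $f_s(x)=f(s,x)$.

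Write $F=\bigcup_kR_k$ with links $R_k$. Let $\mathcal U$ be the family of finite unions of closed balls in $\bar Z$ with rational radii and with centers in a fixed countable dense set. Let $\mathcal T$ be the countable family of those links which have the form
\[
\bigcup_{k\leq k_0}R_k\cap(U_k\times U_k'),\qquad U_k,U_k'\in\mathcal U.
\]
Fix a small absolute constant $\eps>0$.

\medskip
\noindent\textbf{Claim.} For each $s\in A$ there are $T_1,\ldots,T_4\in\mathcal T$ and a rational $r>0$ such that
\begin{gather}
m\{x:(f_s(x),f_s(a_i(s)x))\in T_i\}\geq1-\eps\qquad(1\leq i\leq4),\label{eq:control1}\\
(m\times m)\{(x,x'):\dist(f_s(x),f_s(x'))<r\}\leq\eps.\label{eq:control2}
\end{gather}
\textbf{Proof of the Claim.} Since $f_s$ is injective, \eqref{eq:control2} holds for small $r$. Fix $i$ and put $a=a_i(s)$. Partition $K$ into Borel sets $P_k$ such that $(f_s(x),f_s(ax))\in R_k$ for $x\in P_k$. By Lusin's theorem there are compact sets $P_k'\subset P_k$, $k\leq k_0$, of total measure at least $1-\eps$, on which $f_s(x)$ and $f_s(ax)$ are continuous in $x$. The compact sets $f_s(P_k')$ are pairwise disjoint, so they lie in pairwise disjoint sets $U_k\in\mathcal U$. Likewise the sets $f_s(aP_k')$ lie in pairwise disjoint sets $U_k'\in\mathcal U$. Then $T_i=\bigcup_{k\leq k_0} R_k\cap(U_k\times U_k')$ is a link satisfying \eqref{eq:control1}. \hfill$\blacksquare$

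\medskip
Let $A(T_1,\ldots,T_4,r)$ be the set of $s\in A$ satisfying \eqref{eq:control1} and \eqref{eq:control2}. These countably many sets cover $A$. Let $D\subset C$ be the union of their closures. It is $\sigma$-compact and contains $A$, so it remains to show that $D\subset B$.

Let $s_j\in A(T_1,\ldots,T_4,r)$ converge to $t\in C$. Lemma \ref{lem:main}, applied to $f_j=f_{s_j}$, gives $s\in B$ and a Borel map $\varphi:K\to\sigma^{-1}(s)$ such that the sets
\[
W_i=\{x:(\varphi(x),\varphi(a_i(t)x))\in T_i\}
\]
have measure $1-O(\eps)$, and $(m\times m)\{(x,x'):\varphi(x)=\varphi(x')\}=O(\eps)$.

We apply Theorem \ref{thm:rigid} to $\Gamma=\Gamma_s$ and $\Phi=(y,n)\circ\varphi$. The maps $\Phi$ and $\varphi$ have the same fibres. Hypothesis (i) holds because $T_i\subset F$, and (ii) holds because $T_i$ is a graph. Hypothesis (iii) and the lower bound on $m(W_i)$ hold if $\eps$ is small enough. Thus $t$ is conjugate to an element of $\Gamma_s$. By (C2), $t=s\in B$.
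\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:FKSV}]
Let $B$ be the complement in $C$ of a countable dense set. Compact subsets of $B$ are nowhere dense in $C$, so $B$ is not $\sigma$-compact by the Baire category theorem. By Theorem \ref{thm:sep} with $A=B$, the relation $E_B$ is not bireducible with the orbit relation of any $\sigma$-compact system.

The group $G$ contains a discrete copy of $\F_4$. Let $X$ be the quotient of $G\times X_B$ by the action $w\cdot(g,x)=(gw^{-1},wx)$ of $\F_4$. A Borel set $\Sigma\subset G$ of representatives for $G/\F_4$ identifies $X$ with the standard Borel space $\Sigma\times X_B$. Left multiplication defines a free Borel action of $G$ on $X$. The projection $\Sigma\times X_B\to X_B$ and the map $x\mapsto[e,x]$ show that its orbit relation is bireducible with $E_B$. This proves Theorem \ref{thm:main}.

For $G=\F_2$ the orbit relation is countable and aperiodic. It is not smooth, because by \eqref{eq:SG} the group $\Gamma_s$ acts ergodically on $(K,m)$. Its product with the relation on $\N$ having a single class is compressible and is bireducible with it. This proves Corollary \ref{cor:FKSV}.
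\end{proof}

\subsection{Rigidity theorem}
We first isolate the role of the connectedness of $K$.

\begin{lem}\label{lem:connected}
Let $\delta<1/100$ and let $\approx$ be a Borel equivalence relation on $K$. Suppose that for $i=1,2,3$ there is a Borel set $W_i$ with $m(W_i)\geq1-\delta$ such that
\[
x,x'\in W_i,\ x\approx x'\quad\Longrightarrow\quad a_ix\approx a_ix'.
\]
If $m\{x:x\approx xk\}>1/2$ for all $k$ near $e$, then some class has measure at least $1-24\delta$.
\end{lem}
\begin{proof}
Put $D_k=\{x:x\approx xk\}$. If $x\in D_k\cap W_i\cap W_ik^{-1}$ then $a_ix\in D_k$. Hence $m(D_k\triangle a_i^{-1}D_k)\leq4\delta$, and \eqref{eq:SG} gives $m(D_k)(1-m(D_k))\leq12\delta$. So $m(D_k)>1/2$ implies $m(D_k)\geq1-24\delta$.

Since $D_{k^{-1}}=D_kk$ and $D_{kl}\supset D_k\cap D_lk^{-1}$, it follows that $\{k:m(D_k)>1/2\}$ is a subgroup. It contains a neighborhood of $e$, so it equals $K$. Thus $m(D_k)\geq1-24\delta$ for all $k$, and Fubini's theorem finishes the proof.
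\end{proof}

\begin{thm}[cf.\ \cite{Ioa16}]\label{thm:rigid}
There is an absolute constant $\delta>0$ with the following property. Let $\Gamma<K$ be countable, let $t\in K$, and let $\Phi=(\psi,\ell):K\to K\times\N$ be Borel. Suppose that there are Borel sets $W_1,\ldots,W_4\subset K$ of measure at least $1-\delta$ such that
\begin{enumerate}
\item[(i)] $\psi(a_i(t)x)\in\Gamma\psi(x)$ for $x\in W_i$;
\item[(ii)] if $x,x'\in W_i$ and $\Phi(x)=\Phi(x')$, then $\Phi(a_i(t)x)=\Phi(a_i(t)x')$;
\item[(iii)] every fibre of $\Phi$ has measure less than $1/2$.
\end{enumerate}
Then $t$ is conjugate in $K$ to an element of $\Gamma$.
\end{thm}
\begin{proof}
For $i\leq3$ let $c_i(x)=\psi(a_ix)\psi(x)^{-1}$ on $W_i$, and $c_i(x)=e$ elsewhere. The Borel map $(c_1,c_2,c_3,\ell)$ has countable range, and translation is continuous in measure. So there is a neighborhood $U$ of $e$ such that for each $k\in U$ this map takes the same value at $x$ and at $xk$, for all $x$ outside a set of measure at most $\delta$.

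For $k\in U$ put $\xi_k(x)=\psi(x)^{-1}\psi(xk)$. If $x,xk\in W_i$ and $c_i(x)=c_i(xk)$, then $\xi_k(a_ix)=\xi_k(x)$. By Lemma \ref{lem:atom} there is $\rho(k)\in K$ such that
\begin{equation}\label{eq:rho}
\psi(xk)=\psi(x)\rho(k)\quad\text{for all $x$ outside a set of measure }O(\delta).
\end{equation}
Take $\delta<1/100$ so small that this exceptional measure is less than $1/4$. The identity $\xi_{kl}(x)=\xi_k(x)\xi_l(xk)$ then gives $\rho(kl)=\rho(k)\rho(l)$ whenever $k,l,kl\in U$. As $k\to e$ we have $\xi_k\to e$ in measure, so $\rho(k)\to e$.

Thus $\rho$ is a continuous local homomorphism, and near $e$ it is induced by an endomorphism of the Lie algebra $\mathfrak{so}(3)$. This algebra is simple and all its automorphisms are inner. There are therefore two cases.

\emph{Case 1: $\rho(k)=e$ for $k$ near $e$.} For such $k$ we have $m\{x:\Phi(xk)=\Phi(x)\}>1/2$. By (ii), Lemma \ref{lem:connected} applies to the relation $\Phi(x)=\Phi(x')$. It gives a fibre of measure greater than $1/2$, contradicting (iii).

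\emph{Case 2: there is $h\in K$ with $\rho(k)=h^{-1}kh$ for $k$ near $e$.} Put $\theta(x)=\psi(x)h^{-1}x^{-1}$. By \eqref{eq:rho}, $m\{x:\theta(xk)=\theta(x)\}>1/2$ for $k$ near $e$. By (i),
\begin{equation}\label{eq:theta}
\Gamma\theta(a_i(t)x)=\Gamma\theta(x)a_i(t)^{-1}\qquad(x\in W_i,\ 1\leq i\leq4).
\end{equation}
Hence Lemma \ref{lem:connected} applies to the Borel relation $\Gamma\theta(x)=\Gamma\theta(x')$. Let $\Omega$ be a class of measure at least $1-24\delta$, and choose $x\in\Omega\cap t^{-1}\Omega\cap W_4$. By \eqref{eq:theta}, $\Gamma\theta(x)=\Gamma\theta(tx)=\Gamma\theta(x)t^{-1}$. Thus $\theta(x)t\theta(x)^{-1}\in\Gamma$.
\end{proof}

\subsection{Main lemma}

\begin{lem}\label{lem:main}
Let $Z$ be a Borel subset of a compact metric space $(\bar Z,\dist)$, and let $(\sigma,y,n):Z\to C\times K\times\N$ be a Borel injection. Let $T_1,\ldots,T_4\subset Z\times Z$ be links such that
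\[
(z,z')\in T_i\quad\Longrightarrow\quad\sigma(z')=\sigma(z)\ \text{ and }\ y(z')\in\Gamma_{\sigma(z)}y(z).
\]
Let $r>0$, let $s_j\to t$ in $K$, and let $f_j:K\to Z$ be Borel maps such that for all $j$
\begin{gather*}
m\{x:(f_j(x),f_j(a_i(s_j)x))\in T_i\}\geq1-\eps\qquad(1\leq i\leq4),\\
(m\times m)\{(x,x'):\dist(f_j(x),f_j(x'))<r\}\leq\eps.
\end{gather*}
If $\eps>0$ is smaller than an absolute constant, then there are $s\in\sigma(Z)$ and a Borel map $\varphi:K\to\sigma^{-1}(s)$ such that
\begin{enumerate}
\item[(1)] $m\{x:(\varphi(x),\varphi(a_i(t)x))\in T_i\}\geq1-O(\eps)$ for $1\leq i\leq4$;
\item[(2)] $(m\times m)\{(x,x'):\varphi(x)=\varphi(x')\}=O(\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
The plan is as follows. The graphs of the $f_j$ converge to a measure $\eta$ on $K\times\bar Z$, and we must show that most of $\eta$ lies on a graph. In the coordinate $y$, the links act piecewise by isometries of $K$. This yields almost invariant kernels supported arbitrarily near the diagonal. By spectral gap, such a kernel is close to a function of the two $K$-coordinates alone. That is possible only if $x\in K$ almost determines $z\in\bar Z$.

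\medskip
\noindent\textbf{Step 1: limit measures.}
Let $\eta_j$ be the image of $m$ under $x\mapsto(x,f_j(x))$. Let $\eta_j^i$ be its image under
\[
x\mapsto\big((x,f_j(x)),\,(a_i(s_j)x,f_j(a_i(s_j)x))\big).
\]
Both marginals of $\eta^i_j$ equal $\eta_j$. Passing to a subsequence, assume that $\eta_j\to\eta$ and $\eta_j^i\to\eta^i$ weakly. Both marginals of $\eta^i$ equal $\eta$, and $\eta^i$-almost every point $((x,z),(x',z'))$ satisfies $x'=a_i(t)x$.

The $K$-marginal of $\eta$ is $m$; let $(\eta_x)_{x\in K}$ be the disintegration of $\eta$ over it. Let $\nu$ be the marginal of $\eta$ on $\bar Z$, and let $\nu^i$ be the marginal of $\eta^i$ on $\bar Z\times\bar Z$. Both marginals of $\nu^i$ equal $\nu$. Since $T_i$ is closed and $\{\dist<r\}$ is open,
\begin{equation}\label{eq:limit}
\nu^i(T_i)\geq1-\eps,\qquad(\nu\times\nu)\{(z,z'):z=z'\}\leq\eps.
\end{equation}

\medskip
\noindent\textbf{Step 2: spectral gap in the limit.}
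Apply \eqref{eq:SG} to $u\circ f_j$ with $u$ continuous on $\bar Z$, and let $j\to\infty$. We get
\begin{equation}\label{eq:SG1}
\Var_\nu(u)\leq\sum_{i=1}^3\int|u(z)-u(z')|^2\,d\nu^i(z,z').
\end{equation}
By density this holds for all $u\in L^2(\nu)$.

We also need a version for pairs. For $u\in L^2(\nu\times\nu)$ put
\[
\mathcal E(u)=\sum_{i=1}^3\iint|u(z_1,z_2)-u(z_1',z_2')|^2\,d\nu^i(z_1,z_1')\,d\nu^i(z_2,z_2').
\]
View $u$ as an element of $L^2(\eta\times\eta)$, in the variables $(x_1,z_1),(x_2,z_2)$. Embed $L^2(K)$ isometrically in the same space by $w\mapsto w(x_1^{-1}x_2)$. We claim that
\begin{equation}\label{eq:SG2}
\inf_{w\in L^2(K)}\|u-w\|_{L^2(\eta\times\eta)}\leq\mathcal E(u)^{1/2}.
\end{equation}
Both sides are continuous seminorms on $L^2(\nu\times\nu)$. We may therefore assume that $u$ is a finite sum of products $u_1(z_1)u_2(z_2)$ of continuous functions. Put
\[
w_j(k)=\int_Ku(f_j(x),f_j(xk))\,dx.
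\]
Apply \eqref{eq:SG} to $x\mapsto u(f_j(x),f_j(xk))$ and integrate over $k$. This gives
\[
\|u-w_j\|_{L^2(\eta_j\times\eta_j)}\leq\mathcal E_j(u)^{1/2},
\]
where $\mathcal E_j$ is defined from the $\eta_j^i$ as $\mathcal E$ is from the $\eta^i$. Note that $\mathcal E_j(u)\to\mathcal E(u)$. By Lemma \ref{lem:correlation}, a subsequence of $(w_j)$ converges in $L^2(K)$, say to $w_\infty$. For every continuous $w$ on $K$, weak convergence along this subsequence yields
\[
\|u-w\|_{L^2(\eta\times\eta)}\leq\mathcal E(u)^{1/2}+\|w_\infty-w\|_{L^2(K)}.
\]
Letting $w\to w_\infty$ proves \eqref{eq:SG2}.

\medskip
\noindent\textbf{Step 3: a single fibre.}
Extend $\sigma$ to $\bar Z$ by giving it a new value $*$ outside $Z$. By \eqref{eq:limit} and \eqref{eq:SG1}, $\Var_\nu(1_D\circ\sigma)\leq3\eps$ for every Borel set $D$. By Lemma \ref{lem:atom} there is a value $s$ such that $Z_s=\sigma^{-1}(s)$ satisfies
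\[
\nu(Z_s)\geq1-O(\eps).
\]
Since $\nu(Z)\geq\nu^1(T_1)\geq1-\eps$, we have $s\neq*$.

The map $\iota=(y,n):Z_s\to K\times\N$ is a Borel injection. Extend $d$ to $K\times\N$ by placing different copies of $K$ at infinite distance. For $\kappa>0$ put
\[
\Delta_\kappa=\{(z_1,z_2)\in Z_s\times Z_s:\ d(\iota z_1,\iota z_2)<\kappa\}.
\]

\medskip
\noindent\textbf{Step 4: almost invariant kernels.}
We show that for all small $\kappa>0$ there is $u\in L^2(\nu\times\nu)$, vanishing outside $\Delta_\kappa$, with
\begin{equation}\label{eq:kernel}
\|u\|^2=\nu(Z_s),\qquad\mathcal E(u)=O(\eps).
\end{equation}

For $i\leq3$, partition $T_i\cap(Z_s\times Z_s)$ according to the value of
\[
\big(n(z),\,n(z'),\,y(z')y(z)^{-1}\big)\in\N\times\N\times\Gamma_s.
\]
Keep finitely many of the parts, and shrink them to Borel sets $T_{i,l}$ whose images under $\iota\times\iota$ are compact. By inner regularity this can be done with
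\begin{equation}\label{eq:pieces}
\sum_l\nu^i(T_{i,l})\geq1-O(\eps).
\end{equation}
Since $T_i$ is a link and $\iota$ is injective, for fixed $i$ the first projections of the compact sets $(\iota\times\iota)(T_{i,l})$ are pairwise disjoint. So are their second projections. Let $\kappa$ be smaller than all the mutual distances within these six finite families.

Let $\mathcal P$ be a finite Borel partition of $K$ into sets of diameter less than $\kappa$. For $k\in K$, call the sets $\iota^{-1}(kP\times\{b\})$, with $P\in\mathcal P$ and $b\in\N$, the \emph{$k$-cells}. They partition $Z_s$. Define
\[
v_k(z_1,z_2)=\sum_{\substack{Q\text{ a $k$-cell}\\ \nu(Q)>0}}\frac{1_Q(z_1)1_Q(z_2)}{\nu(Q)},\qquad u=\Big(\int_Kv_k\,dk\Big)^{1/2}.
\]
Then $u$ vanishes outside $\Delta_\kappa$, and $\|u\|^2=\nu(Z_s)\leq1$. To prove \eqref{eq:kernel} it suffices to show, for each $i\leq3$, that
\[
I:=\iint u(z_1,z_2)\,u(z_1',z_2')\,d\nu^i(z_1,z_1')\,d\nu^i(z_2,z_2')\geq1-O(\eps).
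\]

Let $(b_l,b_l',c_l)$ be the value defining $T_{i,l}$. Given $l$, $k$ and $P$, write
\[
Q=\iota^{-1}(kP\times\{b_l\}),\qquad Q'=\iota^{-1}(c_lkP\times\{b_l'\}),\qquad p=\nu^i\big(T_{i,l}\cap(Q\times Q')\big).
\]
For $(z,z')\in T_{i,l}$ we have $z\in Q\Leftrightarrow z'\in Q'$. Also $p\leq\min\{\nu(Q),\nu(Q')\}$. By the invariance of $m$ and the Cauchy--Schwarz inequality,
\[
u(z_1,z_2)\,u(z_1',z_2')\geq\int_K\big(v_k(z_1,z_2)\,v_{c_lk}(z_1',z_2')\big)^{1/2}\,dk.
\]
Integrate this over $T_{i,l}\times T_{i,l}$ and sum over $l$. Using $p^2/q\geq2p-q$ for $q>0$, we get
\[
I\geq\sum_l\int_K\sum_{P:\,p>0}\frac{p^2}{\sqrt{\nu(Q)\nu(Q')}}\,dk
\geq\sum_l\int_K\sum_{P:\,p>0}\Big(2p-\frac{\nu(Q)}2-\frac{\nu(Q')}2\Big)\,dk.
\]
By \eqref{eq:pieces}, the terms $2p$ contribute at least $2-O(\eps)$. By the choice of $\kappa$, a $k$-cell meets the first projection of at most one $T_{i,l}$. So for fixed $k$ the cells $Q$ that occur are disjoint, and the terms $\nu(Q)/2$ total at most $1/2$. For the terms $\nu(Q')/2$, first replace $k$ by $c_l^{-1}k$ in the $l$-th integral, and then argue in the same way with second projections. They too total at most $1/2$. Hence $I\geq1-O(\eps)$.

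\medskip
\noindent\textbf{Step 5: the limit is mostly a graph.}
Take $u$ as in \eqref{eq:kernel}, and let $w$ be its orthogonal projection onto $L^2(K)\subset L^2(\eta\times\eta)$. By \eqref{eq:SG2},
\[
\|w\|^2\geq\|u\|^2-\mathcal E(u)\geq1-O(\eps).
\]
Put $\beta_\kappa(x)=(\eta_x\times\eta_x)(\Delta_{2\kappa})$. For each $z_2$, the triangle inequality gives
\[
\eta_{x}\{z_1:(z_1,z_2)\in\Delta_\kappa\}^2\leq\beta_\kappa(x).
\]
Since $u$ vanishes outside $\Delta_\kappa$ and $\|u\|\leq1$, it follows that
\begin{align*}
\|w\|^4=\langle u,w\rangle^2\leq\|w1_{\Delta_\kappa}\|^2
&=\iint w(x_1^{-1}x_2)^2\,(\eta_{x_1}\times\eta_{x_2})(\Delta_\kappa)\,dx_1\,dx_2\\
&\leq\|w\|^2\int_K\beta_\kappa(x_1)^{1/2}\,dx_1.
\end{align*}
Hence $\int\beta_\kappa\,dx\geq\|w\|^4\geq1-O(\eps)$, with a constant independent of $\kappa$. As $\kappa\to0$, the sets $\Delta_{2\kappa}$ decrease to the diagonal of $Z_s$. Therefore
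\begin{equation}\label{eq:atoms}
\int_K\beta(x)\,dx\geq1-O(\eps),\qquad\text{where }\beta(x)=\sum_{z\in Z_s}\eta_x(\{z\})^2.
\end{equation}

Let $\varphi(x)$ be the point $z\in Z_s$ with $\eta_x(\{z\})>1/2$ if there is one, and a fixed point of $Z_s$ otherwise. This map is Borel by Lusin--Souslin. Since $\beta(x)$ is at most the largest mass of an atom of $\eta_x$ in $Z_s$, in both cases $\eta_x(\{\varphi(x)\})\geq2\beta(x)-1$. By \eqref{eq:atoms},
\begin{equation}\label{eq:graph}
\eta\{(x,z):z=\varphi(x)\}\geq1-O(\eps).
\end{equation}

By \eqref{eq:limit} and \eqref{eq:graph}, outside a set of $\eta^i$-measure $O(\eps)$ we have simultaneously $z=\varphi(x)$, $z'=\varphi(x')$, $x'=a_i(t)x$ and $(z,z')\in T_i$. This proves (1). Similarly, outside a set of $(\eta\times\eta)$-measure $O(\eps)$ we have $\varphi(x_1)=z_1\neq z_2=\varphi(x_2)$. This proves (2).
\end{proof}

\appendix
\section{Local sections for Lie group actions}\label{app:sections}

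In this appendix $Y$ is a $\sigma$-compact metrizable space. Its locally closed subsets are $\sigma$-compact, and all its subsets are Lindel\"of.

\begin{lem}\label{lem:local}
Let a Lie group $L$ act continuously on $Y$. There are countably many compact sets $S\subset Y$, together meeting every orbit, each of which has a neighborhood $V$ of the identity with $Vy\cap S=\{y\}$ for all $y\in S$.
\end{lem}
\begin{proof}
Write $L_y$ for the stabilizer of $y$. The invariant set $Y_j=\{y:\dim L_y\geq j\}$ is closed. Indeed, if $y_n\to y$, then any limit of $j$-dimensional subspaces of the Lie algebras of the $L_{y_n}$ lies in the Lie algebra of $L_y$.

Fix $y_0$ with $\dim L_{y_0}=j$, and put $c=\dim L-j$. The orbit map embeds in $Y$ a compact coordinate ball around the base point of the manifold $L/L_{y_0}$. By the Tietze theorem its coordinates extend to a continuous map $u_0:Y\to\R^c$. Let $\chi$ be a smooth probability density for right Haar measure, with compact support near $e$, and put
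\[
u(y)=\int_L\chi(h)u_0(hy)\,dh.
\]
Then $u(gy)=\int\chi(hg^{-1})u_0(hy)\,dh$ is smooth in $g$, with derivatives jointly continuous in $(g,y)$. The map $g\mapsto u_0(gy_0)$ is smooth near $e$ and has rank $c$ there. If the support of $\chi$ is small, then $g\mapsto u(gy_0)$ also has rank $c$ at $e$.

Apply the implicit function theorem with the parameter $y$. It gives an open coordinate box $V\ni e$ and an open set $O\ni y_0$ such that for $y\in O$ the set
\[
\Sigma_y=\{g\in V:u(gy)=u(y_0)\}
\]
is the graph of a smooth function on a $j$-dimensional ball. Moreover, $\Sigma_y$ contains a point $g_y$ with $g_y\to e$ as $y\to y_0$.

Put $S=\{y\in O\cap Y_j:u(y)=u(y_0)\}$, a locally closed set. For $y\in S$, the set $L_y\cap V$ is a non-empty relatively closed submanifold of $\Sigma_y$ of dimension at least $j$. As $\Sigma_y$ is connected and $j$-dimensional, $L_y\cap V=\Sigma_y$. Thus $g\in V$ and $gy\in S$ imply $gy=y$. Furthermore, $g_yy\in S$ for all $y\in Y_j$ close enough to $y_0$.

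By the Lindel\"of property, countably many such sets $S$ meet all the orbits with stabilizers of dimension $j$. Let $j$ vary, and write each $S$ as a countable union of compact sets.
\end{proof}

\begin{lem}\label{lem:transversal}
Let a compact Lie group $M$ act continuously on $Y$. There are countably many compact subsets of $Y$, together meeting every orbit, each of which meets every orbit at most once.
\end{lem}
\begin{proof}
Define the \emph{type} of $y$ to be the pair consisting of the dimension and the number of components of $M_y$. There are countably many types, and the type is constant on orbits.

Fix $y_0$. By the slice theorem \cite[Theorem II.5.4]{Bre72}, there is an equivariant retraction $\pi:U\to My_0$ of an invariant open neighborhood $U$ of $My_0$. Let $S$ be the locally closed set of points of $\pi^{-1}(y_0)$ fixed by $M_{y_0}$. If $y$ and $gy$ belong to $S$, then $gy_0=\pi(gy)=y_0$, and so $gy=y$. Thus $S$ meets each orbit at most once.

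Every orbit in $U$ contains a point $y\in\pi^{-1}(y_0)$, and then $M_y\subset M_{y_0}$. If $y$ has the same type as $y_0$, these groups are equal, so $y\in S$. Now apply the Lindel\"of property to the set of points of each type, and write each $S$ as a countable union of compact sets.
\end{proof}

\section{Two lemmas on the rotation group}

\begin{lem}\label{lem:cantor}
There is a Cantor set $C\subset K$ satisfying {\rm(C1)} and {\rm(C2)}.
\end{lem}
\begin{proof}
We first show that for $w\in\F_4\setminus\{e\}$ the map $s\mapsto w(s)$ is not identically $e$. This is clear if $w$ is conjugate to a word in the first three generators or to a power of the fourth. Otherwise, after a conjugation,
\[
w(s)=\lambda_1s^{n_1}\cdots\lambda_ks^{n_k},\qquad\lambda_l\in\langle a_1,a_2,a_3\rangle\setminus\{e\},\quad n_l\neq0.
\]
Identify $K$ with $\mathrm{PSU}(2)<\mathrm{PSL}_2(\mathbb C)$, acting on the Riemann sphere. Choose distinct points $p_+,p_-$ such that every $\lambda_l\{p_+,p_-\}$ is disjoint from $\{p_+,p_-\}$. Let $O$ be a neighborhood of $\{p_+,p_-\}$ so small that $\lambda_lO\cap O=\emptyset$ for all $l$, and $O\cup\lambda_1O$ is not the whole sphere.

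Choose a loxodromic $s\in\mathrm{PSL}_2(\mathbb C)$ with fixed points $p_\pm$, all of whose non-zero powers map the complement of $O$ into $O$. Then $w(s)$ maps the complement of $O$ into $\lambda_1O$, so $w(s)\neq e$. The map $s\mapsto w(s)$ is holomorphic and $K$ is a real form of the connected group $\mathrm{PSL}_2(\mathbb C)$. Hence this map is not identically $e$ on $K$.

By real analyticity, the sets $\{s\in K:w(s)=e\}$, $w\neq e$, are nowhere dense. For every $w\in\F_4$, the set $\{(s,t)\in K^2:\tr t=\tr w(s)\}$ is closed and has nowhere dense vertical sections, so it too is nowhere dense. By the Kuratowski--Mycielski theorem \cite[Theorem 19.1]{Kec95}, there is a Cantor set whose points avoid all sets of the first kind and whose pairs of distinct points avoid all sets of the second kind.
\end{proof}

The next lemma is the convolution estimate for quasirandom groups (cf.\ \cite{Gow08}), in the form we need.

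\begin{lem}\label{lem:correlation}
The functions $k\mapsto\int_Ku(x)v(xk)\,dx$, with $\|u\|_2,\|v\|_2\leq1$, form a relatively compact subset of $L^2(K)$.
\end{lem}
\begin{proof}
The irreducible representations of $K$ have dimensions $2l+1$, one for each $l\geq0$. Let $u_l,v_l$ be the isotypic components of $u,v$ in the right regular representation. The function in question is the orthogonal sum of the functions $c_l(k)=\int u_l(x)v_l(xk)\,dx$. Each $c_l$ lies in the finite-dimensional space of matrix coefficients of the $l$-th representation.

Split the $l$-th isotypic space into orthogonal irreducible subspaces. The Schur orthogonality relations and the Cauchy--Schwarz inequality give
\[
\|c_l\|_2^2\leq\frac{\|u_l\|_2^2\,\|v_l\|_2^2}{2l+1}.
\]
So the family is bounded, and $\sum_{l\geq l_0}\|c_l\|_2^2\leq1/(2l_0+1)$ uniformly in $u$ and $v$.
\end{proof}

\end{document}
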